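\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity of direct images by integration over the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berndtsson's theorem that the direct image of
$K_{X/Y}\otimes L$ under a smooth proper fibration with K\"ahler total
space is (semi)positive in the sense of Nakano when $L$ is
(semi)positive. Integration by parts over a ball in the base shows that
a weighted mean of the curvature equals a square plus the deficit in one
instance of H\"ormander's $L^2$-estimate on the total space. The same
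argument covers bundles of Bergman spaces and gives Berndtsson's lower
bounds for the curvature.
\end{abstract}

\maketitle

\section{Introduction}

Take a domain $U$ in $\C^m$, a bounded pseudoconvex domain $\Omega$ in
$\C^n$, and a smooth function $\phi$ on $U\times\overline\Omega$. Every
$t$ in $U$ determines a norm
$$
\|u\|_t^2=\int_\Omega |u|^2e^{-\phi(t,\cdot)}
$$
on the space $A^2(\Omega)$ of square integrable holomorphic functions.
These norms make $E=U\times A^2(\Omega)$ a hermitian bundle of infinite
rank, and the sign of its curvature was found by Berndtsson, \cite{B09}.

\begin{thm}[Berndtsson]\label{domain}
If $\phi$ is plurisubharmonic, then $E$ is Nakano semipositive. If $\phi$
is strictly plurisubharmonic on $U\times\overline\Omega$, then $E$ is
Nakano positive.
\end{thm}

The main result of \cite{B09} concerns compact fibers whose complex
structure may vary. Let $p:X\to Y$ be a proper holomorphic submersion
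onto a complex manifold of dimension $m$, with fibers $X_t$ of dimension
$n$. Let $L$ be a holomorphic line bundle on $X$ with a smooth metric
$e^{-\phi}$, and put
$$
E_t=H^0(X_t,K_{X_t}\otimes L),\qquad
(u,v)_t=\int_{X_t}[u,v],\qquad
[u,v]=i^{n^2}u\wedge\bar v\,e^{-\phi}.
$$
Given coordinates $t$ on an open set $W\subset Y$, wedging with
$dt=dt_1\wedge\dots\wedge dt_m$ identifies $K_{X_t}$ with $K_X|_{X_t}$.
When $X$ is K\"ahler and $i\ddbar\phi\geq0$, the spaces $E_t$ form a
holomorphic vector bundle $E$, whose holomorphic sections over $W$ are
the holomorphic sections of $K_X\otimes L$ over $p^{-1}(W)$. This is a
known consequence of extension theorems of Ohsawa--Takegoshi type, and
we include a proof in an appendix.

\begin{thm}[Berndtsson]\label{main}
Let $X$ be K\"ahler. If $i\ddbar\phi\geq0$ on $X$, then $E$ is Nakano
semipositive. If $i\ddbar\phi>0$ on $X$, then $E$ is Nakano positive.
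\end{thm}

In \cite{B09} the two theorems have separate proofs. The first combines
the curvature formula for a subbundle with H\"ormander's estimate on each
fiber. The second expresses the connection and curvature of $E$ through
forms on $X$ that represent its sections, and then uses Hodge theory on
a fiber to find representatives for which all terms have the right sign.
That method was developed further by Mourougane and Takayama, \cite{MT},
and by Liu and Yang, \cite{LY}. The weaker property of Griffiths
semipositivity also follows from the extension theorem with optimal
constant, see Guan and Zhou, \cite{GZ}, and Hacon, Popa and Schnell,
\cite{HPS}.

The simplest earlier proof that we know, and the one closest to ours, is
due to Deng, Ning, Wang and Zhou, \cite{DNWZ}. They observe that
H\"ormander's estimate on $X$, with an extra weight pulled back from the
base, is an estimate for the $\dbar$-equation with values in $E$. The
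main work is then their converse theorem, which says that a bundle with
such estimates is Nakano semipositive. To prove it they dualize the
estimate, insert the Bochner--Kodaira--Nakano identity for $E$, and reach
a contradiction by a localization argument. This argument goes back to
the scalar case in \cite{DNW}, where a linear function of $\bar t$ is cut
off and the resulting errors are suppressed by Gaussian weights with a
large parameter. A recent version for forms of top degree, leading to
Griffiths semipositivity, is in \cite{Mat}.

From \cite{DNWZ} we take the idea of solving $\dbar$ on the total space
with a weight from the base. What we add is a choice of weight and of
test section that replaces the converse theorem by an elementary
identity. On a ball $B=\{|t|<r\}$ let $e^{-\psi}=(r^2-|t|^2)^2$. Given
holomorphic sections $u_1,\dots,u_m$ of $E$, put
$$
a=\sum\psi_ju_j,\qquad b=\sum D_ju_j,\qquad
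Q=\int_B\sum\psi_{j\bar k}(u_j,u_k)e^{-\psi},
$$
where $D$ is the Chern connection and the indices on $\psi$ denote
derivatives. With norms taken in $L^2(B,e^{-\psi})$, the curvature
$\Theta$ of $E$ satisfies
$$
\int_B\sum(\Theta_{jk}u_j,u_k)e^{-\psi}
=\bigl(Q-\|a-h\|^2\bigr)+\|b-h\|^2
$$
for every holomorphic section $h$ of finite norm. H\"ormander's theorem
provides an $h$ with $\|a-h\|^2\leq Q$. So the curvature has nonnegative
mean over every small ball, and both theorems follow.

We never have to compute the connection of $E$, or to use adjoints and
Laplacians on $E$-valued forms, and there are no error terms to estimate.
The identity is proved in section 2 and the theorems in section 3, where
we also state the one substantial result that we quote, H\"ormander's
estimate on a complete K\"ahler manifold. Section 4, which is not needed
for the theorems, recovers the explicit lower bounds of \cite{B09}.

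\section{An integral formula for bundles of finite or infinite rank}

In this section $E$ is any hermitian holomorphic bundle over a
neighbourhood of $0$ in $\C^m$. We take it to be trivial, with a Hilbert
space as fiber, and with the metric given by positive invertible
operators $H_t$ that are smooth in $t$ in the operator norm. Write
$\partial_j=\partial/\partial t_j$ and
$\dbar_j=\partial/\partial\bar t_j$. The Chern connection
$D_ju=H^{-1}\partial_j(Hu)$ satisfies
$$
\partial_j(u,v)=(D_ju,v)+(u,\dbar_jv),
$$
and its curvature has the coefficients $\Theta_{jk}=[D_j,\dbar_k]$. For an
$m$-tuple $u=(u_1,\dots,u_m)$ we set
$$
\Theta(u)=\sum(\Theta_{jk}u_j,u_k).
$$
Nakano semipositivity means that $\Theta(u)\geq0$ for all $u$. Nakano
positivity means that at each point
$\Theta(u)\geq\kappa\sum\|u_j\|_t^2$ for some $\kappa>0$. If the $u_j$ are
holomorphic, then $\dbar_kD_ju_j=-\Theta_{jk}u_j$, so
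\begin{equation}\label{hessian}
\sum\partial_j\dbar_k(u_j,u_k)=\Bigl\|\sum D_ju_j\Bigr\|_t^2-\Theta(u).
\end{equation}

Let the $u_j$ be holomorphic near the closure of $B=\{|t|<r\}$, and put
$\rho=e^{-\psi}=(r^2-|t|^2)^2$. Then
\begin{equation}\label{psi}
\psi_j=\frac{2\bar t_j}{r^2-|t|^2},\qquad
\psi_{j\bar k}=\frac{2\delta_{jk}}{r^2-|t|^2}
+\frac{2\bar t_jt_k}{(r^2-|t|^2)^2}.
\end{equation}
Integrals over $B$ are taken with respect to $i^{m^2}dt\wedge d\bar t$, and
for sections of $E$ we write $(v,w)_B=\int_B(v,w)\rho$. As in the
introduction,
$$
a=\sum\psi_ju_j,\qquad b=\sum D_ju_j,\qquad
Q=\int_B\sum\psi_{j\bar k}(u_j,u_k)\rho.
$$
Since $|\psi_j|^2\rho$ and $\psi_{j\bar k}\rho$ are bounded, $\|a\|_B$,
$\|b\|_B$ and $Q$ are finite.

\begin{lma}\label{identity}
For every holomorphic section $h$ of $E$ over $B$ with $\|h\|_B<\infty$,
$$
\int_B\Theta(u)\rho=Q-\|a-h\|_B^2+\|b-h\|_B^2.
$$
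\end{lma}

\begin{proof}
Multiply \eqref{hessian} by $\rho$ and integrate by parts twice. There are
no boundary terms, as $\rho$ and $d\rho$ vanish on $\partial B$. Since
$\rho_{j\bar k}=(\psi_j\overline{\psi_k}-\psi_{j\bar k})\rho$, the result is
$$
\|a\|_B^2-Q=\|b\|_B^2-\int_B\Theta(u)\rho.
$$
This is the lemma for $h=0$. The general case follows on expanding the
squares, once we know that $(b-a,h)_B=0$. As $h$ is holomorphic,
$$
(b-a,h)\rho=\sum\partial_j\bigl((u_j,h)\rho\bigr).
$$
By Stokes' theorem, the integral of this function over $\{|t|<s\}$ is
bounded in modulus by a constant times $I(s)=\int_{|t|=s}\|h\|_t\,\rho$.
The function $\|h\|_t\sqrt\rho$ lies in $L^2(B)\subset L^1(B)$, so
$\int_0^rI(s)(r^2-s^2)^{-1}ds<\infty$. Hence $I(s)\to0$ along some
sequence $s\to r$, and $(b-a,h)_B=0$.
\end{proof}

\section{The proof of Theorems \ref{domain} and \ref{main}}

We use H\"ormander's estimate, \cite{H}, in the form given in
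\cite{D82} and \cite[Chapter VIII, \S4]{Dbook}. Part (a) is the a priori
inequality from which (b) is derived there, and it is needed only in the
appendix. Pointwise scalar products $\la\cdot,\cdot\ra$ include the
metric of the line bundle, and integrals over $M$ are taken with respect
to $\omega^N/N!$.

\begin{thm}\label{hormander}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $N$, and $L$
a holomorphic line bundle on $M$ with a smooth metric $e^{-\Phi}$ such
that $i\ddbar\Phi\geq0$. Let $A=[i\ddbar\Phi,\Lambda_\omega]$ be the
curvature operator on $L$-valued $(N,1)$-forms.

{\rm(a)} If $\alpha$ is a $\dbar$-closed $(N,1)$-form in the domain of
$\dbar^*$, then $\int_M\la A\alpha,\alpha\ra\leq\int_M|\dbar^*\alpha|^2$.

{\rm(b)} Let $f$ be a $\dbar$-closed $(N,1)$-form in $L^2$, and $q\geq0$ an
integrable function such that
$|\la f,\alpha\ra|^2\leq q\la A\alpha,\alpha\ra$ pointwise for all
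$\alpha$. Then $\dbar v=f$ has a solution with $\int_M|v|^2\leq\int_Mq$.
\end{thm}

We prove the two theorems together. In the case of Theorem \ref{domain}
we let $X=U\times\Omega$, take $L$ trivial, and regard functions on
$\Omega$ as $(n,0)$-forms. Choose coordinates $t$ centered at a given
point of the base, and extend a given $m$-tuple of vectors in $E_0$ to
holomorphic sections $u_j$. Let $B$ be a small ball as in section 2, and
put
$$
M=p^{-1}(B),\qquad N=n+m,\qquad\omega=\omega_0+i\ddbar\psi.
$$
Here $\omega_0$ is a K\"ahler form on $X$ if the fibers are compact, and
the pullback of a complete K\"ahler form on $\Omega$ otherwise. Since
$i\ddbar\psi$ is a multiple of the Bergman metric of $B$, the metric
$\omega$ is complete in both cases.

Give $L$ the metric $e^{-\Phi}$ with $\Phi=\phi+\psi$. A section $w$ of $E$
over $B$ is an $L$-valued $(N,0)$-form on $M$. The $L^2$-norm of such a
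form does not depend on $\omega$, and by Fubini's theorem
$\int_M|w|^2=\|w\|_B^2$. Conversely, a holomorphic $(N,0)$-form of finite
norm on $M$ is a holomorphic section of $E$. (For Bergman spaces this
follows from Cauchy's formula in $t$.)

If $\alpha$ is an $(N,1)$-form, define $(N,0)$-forms $\alpha_k$ by
$\la d\bar t_k\wedge w,\alpha\ra=\la w,\alpha_k\ra$ for all $w$. In an
orthonormal coframe, the operator $[\theta,\Lambda_\omega]$ acts on
$(N,1)$-forms by the coefficient matrix of the real $(1,1)$-form
$\theta$. So it increases with $\theta$, it is the identity for
$\theta=\omega$, and
\begin{equation}\label{base}
\la[\theta,\Lambda_\omega]\alpha,\alpha\ra=\sum\theta_{jk}\la\alpha_j,\alpha_k\ra
\qquad\text{if}\quad\theta=i\sum\theta_{jk}\,dt_j\wedge d\bar t_k.
\end{equation}

Now let
$$
f=\dbar a=\sum\psi_{j\bar k}\,d\bar t_k\wedge u_j,\qquad
q=\sum\psi_{j\bar k}\la u_j,u_k\ra,
$$
so that $\int_Mq=Q$. By Cauchy's inequality,
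$$
|\la f,\alpha\ra|^2=\Bigl|\sum\psi_{j\bar k}\la u_j,\alpha_k\ra\Bigr|^2
\leq q\sum\psi_{j\bar k}\la\alpha_j,\alpha_k\ra.
$$
By \eqref{base}, the last sum is at most $|\alpha|^2$, because
$i\ddbar\psi\leq\omega$. Hence $|f|^2\leq q$ and $f$ is in $L^2$. The same
sum is at most $\la A\alpha,\alpha\ra$, because $i\ddbar\phi\geq0$. Theorem
\ref{hormander}(b) therefore gives a form $v$ with $\dbar v=\dbar a$ and
$\int_M|v|^2\leq Q$. Thus $h=a-v$ is a holomorphic section of $E$ with
$\|a-h\|_B^2\leq Q$, and Lemma \ref{identity} yields
$$
\int_B\Theta(u)\rho\geq0.
$$
This holds for all small $r$ and $\Theta(u)$ is continuous, so
$\Theta(u)\geq0$ at $t=0$. Hence $E$ is Nakano semipositive.

Under the strict hypotheses, compactness of $X_0$ or of $\overline\Omega$
gives a $\kappa>0$ such that $i\ddbar(\phi-\kappa|t|^2)\geq0$ over a
neighbourhood of $0$. Replacing $\phi$ by $\phi-\kappa|t|^2$ multiplies the
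metric of $E$ by $e^{\kappa|t|^2}$ and changes $\Theta_{jk}$ into
$\Theta_{jk}-\kappa\delta_{jk}$. By the semipositive case,
$\Theta(u)\geq\kappa\sum\|u_j\|_t^2$ near $0$. This proves Theorems
\ref{domain} and \ref{main}. \qed

\section{Lower bounds for the curvature}

In section 3 we discarded the contribution of $\phi$ to the operator $A$.
Keeping it gives a quantitative statement, in which $\phi$ need not be
plurisubharmonic.

\begin{thm}\label{lower}
Let $X$ be $U\times\Omega$ or a K\"ahler fibration as in the introduction,
with coordinates $t$ on the base. Let $C=(c_{jk})$ be a continuous
hermitian matrix function on $X$, bounded over compact subsets of the
base, such that $i\ddbar\phi\geq i\sum c_{jk}\,dt_j\wedge d\bar t_k$. Then
for $u_1,\dots,u_m$ in $E_t$,
$$
\Theta(u)\geq\int_{X_t}\sum c_{jk}[u_j,u_k].
$$
\end{thm}

\begin{proof}
Locally over the base, $\phi$ becomes plurisubharmonic when a multiple of
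$|t|^2$ is added, so $E$ is still a vector bundle. We keep the notation of
section 3. By \eqref{psi} the matrix $\Psi=(\psi_{j\bar k})$ is at least
$2r^{-2}$, so $G=\Psi+C\geq r^{-2}$ for small $r$. In particular
$i\ddbar\Phi\geq0$. At a point of $M$, use a unit vector of $K_X\otimes L$ to
regard $u=(u_j)$ and $\xi=(\alpha_j)$ as row vectors. Then
$\la f,\alpha\ra=u\Psi\xi^*$ and $\la A\alpha,\alpha\ra\geq\xi G\xi^*$, so
Theorem \ref{hormander}(b) applies with
$$
q=u\Psi G^{-1}\Psi u^*=u(\Psi-C+CG^{-1}C)u^*
=u\Psi u^*-uCu^*+O(r^2)\,uu^*.
$$
Lemma \ref{identity} now gives
$$
\int_B\Theta(u)\rho\geq Q-\int_Mq
=\int_B\Bigl(\int_{X_t}\sum c_{jk}[u_j,u_k]+O(r^2)\Bigr)\rho.
$$
Divide by $\int_B\rho$ and let $r$ tend to $0$.
\end{proof}

If $\phi$ is strictly plurisubharmonic along the fibers, the largest
possible $C$ is the Schur complement
$$
c_{jk}=\phi_{j\bar k}-\sum\phi_{j\bar\mu}\phi^{\bar\mu\lambda}\phi_{\lambda\bar k},
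$$
where $\lambda,\mu$ refer to fiber coordinates and
$(\phi^{\bar\mu\lambda})$ is the inverse of $(\phi_{\lambda\bar\mu})$. With
this choice Theorem \ref{lower} gives the lower bounds in sections 3 and
6 of \cite{B09}. It also shows that $\Theta(u)>0$ for $u\neq0$ in Theorem
\ref{domain} when strict plurisubharmonicity is assumed only in the
interior.

\section{Appendix}

It remains to justify the description of $E$ that precedes Theorem
\ref{main}. The point is the following qualitative form of the
Ohsawa--Takegoshi theorem, \cite{OT}. We claim no novelty here. The
method is that of \cite{B96} and of the appendix to \cite{B09}, whose two
auxiliary weights we merge into one, so that Theorem \ref{hormander}(a)
is all that is needed.

\begin{thm}\label{extension}
Let $X$ be K\"ahler, $p$ a proper submersion and $i\ddbar\phi\geq0$. Then
every element of $E_0$ extends to a holomorphic section of $K_X\otimes L$
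near $X_0$.
\end{thm}

\begin{proof}
We may extend in one base variable at a time, shrinking the base at each
step. So let $z=t_m$, and let $u$ be a holomorphic section of $K_X\otimes L$
over the hypersurface $\{z=0\}$. Glue local holomorphic extensions of $u$
by a partition of unity to a smooth extension $\tilde u$. The local
extensions differ by holomorphic multiples of $z$, so $\dbar\tilde u=zg$
with $g$ smooth and $\dbar$-closed. It suffices to solve $\dbar v=g$ near
$X_0$ in the sense of distributions. Indeed, $v$ is then smooth by
ellipticity, and $\tilde u-zv$ is a holomorphic extension of $u$.

Take $(M,\omega)$ as in section 3 with a small radius $r<1/2$, but give $L$
the metric $e^{-\phi}$. The $L^2$-norm of an $(N,1)$-form decreases when the
K\"ahler metric increases, so $(N,1)$-forms that are smooth on
$\overline M$ are in $L^2$. Let $\beta$ be a test form on $M$ and $\alpha$ its
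orthogonal projection on the kernel of $\dbar$. Then $\alpha$ is in the
domain of $\dbar^*$, $\dbar^*\alpha=\dbar^*\beta$, and
$\int\la g,\beta\ra=\int\la g,\alpha\ra$. Put
$$
J=\int_M\frac{|\dbar^*\beta|^2}{|z|},\qquad
\sigma=(|z|^2+\epsilon^2)^{1/2},\qquad\eta=1-\sigma-\log\sigma^2,
$$
where $0<\epsilon<1/2$. Direct computation gives
$$
0<\eta\leq\frac2\sigma,\qquad|\eta_z|\leq\frac2\sigma,\qquad
-\eta_{z\bar z}\geq\frac{\epsilon^2}{\sigma^4}+\frac1{4\sigma}.
$$
Thus the metric $\eta e^{-\phi}$ is semipositive, and the adjoint of $\dbar$
for this metric maps $\alpha$ to $\dbar^*\alpha-\eta^{-1}\eta_z\alpha_m$. By
Theorem \ref{hormander}(a) and \eqref{base},
$$
\int_M\Bigl(-\eta_{z\bar z}+\frac{|\eta_z|^2}\eta\Bigr)|\alpha_m|^2
\leq\int_M\eta\Bigl|\dbar^*\alpha-\frac{\eta_z}\eta\alpha_m\Bigr|^2.
$$
When the square is expanded the terms with $|\eta_z|^2/\eta$ cancel, and the
mixed term is at most $|\alpha_m|^2/(4\sigma)+16|\dbar^*\alpha|^2/\sigma$.
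Hence
\begin{equation}\label{trace}
\int_M\frac{\epsilon^2}{\sigma^4}|\alpha_m|^2\leq18J.
\end{equation}
Next take the scalar product of $\alpha$ with
$$
\frac{|z|^2}{\sigma^2}\,g=\dbar\Bigl(\frac{\bar z}{\sigma^2}\,\tilde u\Bigr)
-\frac{\epsilon^2}{\sigma^4}\,d\bar z\wedge\tilde u.
$$
Cauchy's inequality and \eqref{trace} give
$$
\Bigl|\int_M\frac{|z|^2}{\sigma^2}\la g,\alpha\ra\Bigr|
\leq\Bigl(J\int_M\frac{|\tilde u|^2}{|z|}\Bigr)^{1/2}
+\Bigl(18J\int_M\frac{\epsilon^2}{\sigma^4}|\tilde u|^2\Bigr)^{1/2}.
$$
The two integrals on the right are bounded independently of $\epsilon$,
since $\tilde u$ has bounded norm on the fibers, $1/|z|$ is locally
integrable, and $\epsilon^2/\sigma^4$ has Lebesgue integral $\pi$ over $\C$.
Letting $\epsilon$ tend to $0$ we get $|\int\la g,\beta\ra|\leq KJ^{1/2}$, with
$K$ independent of $\beta$. By the Riesz representation theorem there is a
form $w$ in $L^2$ such that
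$\int\la g,\beta\ra=\int\la w,|z|^{-1/2}\dbar^*\beta\ra$ for all $\beta$. Then
$v=|z|^{-1/2}w$ is locally integrable and $\dbar v=g$.
\end{proof}

Now extend a basis of $E_0$ to holomorphic sections $e_1,\dots,e_l$ of
$K_X\otimes L$ near $X_0$. Their Gram matrix is smooth in $t$, so they
remain independent in $E_t$ for small $t$. They also span $E_t$ for small
$t$. Otherwise there would be points $t_\nu\to0$ and unit vectors in
$E_{t_\nu}$ orthogonal to all the $e_i$. By Montel's theorem, applied in
finitely many product charts covering $X_0$, a subsequence would converge
to a unit vector in $E_0$ orthogonal to a basis.

It follows that, for an open set $W$ near $0$, a holomorphic section of
$K_X\otimes L$ over $p^{-1}(W)$ can be written uniquely as $\sum h_i(t)e_i$.
To see that the $h_i$ are holomorphic, choose $l$ points of a given fiber
at which the matrix of values of the $e_i$ is invertible, evaluate along
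local holomorphic sections of $p$ through these points, and use Cramer's
rule. The frames $(e_i)$ therefore have holomorphic transition matrices,
and they make $E$ a holomorphic vector bundle with a smooth metric and
with the holomorphic sections described in the introduction.

\end{document}
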